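\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\I{{\mathbb I}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\fka{{\mathfrak a}}
\def\fkd{{\mathfrak d}}
\def\fke{{\mathfrak e}}
\def\fki{{\mathfrak i}}
\def\fkj{{\mathfrak j}}
\def\fkm{{\mathfrak m}}
\def\fkp{{\mathfrak p}}
\def\fkq{{\mathfrak q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title[Ideals of the ring of differential operators]{Ideals and chain
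conditions in the ring of differential operators on an affine toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(R_A)$ be the ring of differential operators on an affine toric
variety, not necessarily normal, in characteristic zero.
We classify its prime ideals by a polyhedral condition, and show that it has
finite length as a bimodule over itself.
The number of its two-sided ideals is finite if the cone is simplicial, and
can be infinite for any other cone; in positive characteristic it is always
finite.
We also prove the conjecture of Saito and Takahashi characterizing when
$D(R_A)$ is left Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, and $A$ a
finite set of generators of the group $\Z^d$.
We write $R_A=K[\N A]$ for the coordinate ring of the corresponding affine
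toric variety, and $D(R_A)$ for its ring of differential operators.
An ideal always means a two-sided ideal.

Saito \cite[Theorem 7.6]{Prim} proved that the $\Z^d$-graded simple
$D(R_A)$-modules $L(\alpha)$ have only finitely many annihilators.
We extend this to the whole lattice of ideals, and prove four theorems.
\begin{enumerate}
\item
Every prime ideal of $D(R_A)$ is the annihilator of some $L(\alpha)$.
The prime ideals correspond bijectively to the classes of certain affine
subspaces of $K^d$, which we call balanced flats, and the inclusions among
them are read off from these subspaces (Theorem \ref{thm:prime}).
\item
The ring $D(R_A)$ has finite length as a bimodule over itself
(Theorem \ref{thm:length}).
\item
The set of all ideals is finite if the cone $\R_{\geq 0}A$ is simplicial
(Theorem \ref{thm:simplicial}). Over a field of positive characteristic it is
finite for every $A$ (Theorem \ref{thm:charp}).
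\item
The condition conjectured by Saito and Takahashi \cite{ST} is necessary and
sufficient for $D(R_A)$ to be left Noetherian (Theorem \ref{thm:noether}).
\end{enumerate}
The number of prime ideals of a ring is at most its length as a bimodule, so
(2) is a strengthening of Saito's theorem.
One cannot improve (2) to the finiteness of the set of ideals: every strongly
convex rational cone that is not simplicial is the cone of some $A$ for which
$D(R_A)$ has infinitely many ideals (Example \ref{ex:infinite}).
Thus (3) is optimal as a statement about cones.
We do not give a finiteness criterion for an individual non-simplicial $A$.

For a general singular variety nothing of this kind holds;
Bernstein, Gel'fand, and Gel'fand \cite{BGG} found an infinite ascending chain
of ideals in the case of the cubic cone.
Ideals of rings of differential operators were studied for curves by Smith and
Stafford \cite{SS}, and for Stanley--Reisner rings by Tveiten \cite{Tveiten}.
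Simplicity in positive characteristic was treated by Smith and Van den Bergh
\cite{SVdB}, and finite length theorems for quantizations with finitely many
symplectic leaves were proved by Losev \cite{Losev}.

The work closest to (1) is that of Musson and Van den Bergh \cite{MVdB}.
For a class of graded algebras, they parametrized the prime ideals by the
Zariski closures of the weight sets of simple modules. For rings of
torus-invariant differential operators, they also described these closures by
polyhedra and computed Goldie ranks.
Section 4 follows their point of view.
Their hypothesis $(A2)$ holds for $D(R_A)$ only when $R_A$ satisfies Serre's
condition $(S_2)$ \cite[Proposition 8.7]{Prim}, and we make no such assumption.

As for (4), Saito and Takahashi \cite{ST} proved that $D(R_A)$ is always right
Noetherian and that their condition is necessary for the left Noetherian
property. They proved the sufficiency in special cases, including the $(S_2)$
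case. What is new in (4) is the sufficiency in general.

The paper is arranged as follows.
Section 2 collects facts about the semigroup $\N A$ and the graded components
of $D(R_A)$.
In Section 3, we localize ideals along subvarieties of $K^d$, and show that
finitely many localizations determine an ideal.
We prove (1) in Section 4, and (2) together with the simplicial case of (3) in
Section 5.
Section 6 contains the proof of (4), and Section 7 deals with positive
characteristic.
In Section 8, we realize every finite lattice as the prime spectrum of some
$D(R_A)$, and every finite-dimensional commutative local algebra as a quotient
of some $D(R_A)$.

\section{The semigroup and its differential operators}

In this section, we fix notation and recall the description of $D(R_A)$.

Put $S:=\N A$. The letter $\tau$ denotes a face of $\R_{\geq0}A$, possibly the
whole cone, and $\sigma$ denotes a facet.
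Let $\cF$ be the set of facets. For $\sigma\in\cF$, let $F_\sigma$ be the
linear form that vanishes on $\sigma$, is nonnegative on $S$, and maps $\Z^d$
onto $\Z$. The $K$-span of $A\cap\tau$ is
$K\tau=\bigcap_{\sigma\succeq\tau}\ker F_\sigma$. Set
$$
L_\tau:=\Z(A\cap\tau),\qquad S_\tau:=S+L_\tau,\qquad
\iota_\tau:=[K\tau\cap\Z^d:L_\tau].
$$
Each $S_\tau$ is a monoid with $S_\tau\cap K\tau=L_\tau$, and
$S_\tau\subseteq S_{\tau'}$ for $\tau\preceq\tau'$.
We fix a positive common multiple $m$ of the $\iota_\tau$, and put
$\kappa:=2^{\sum_\tau\iota_\tau}$.

For a proper face $\tau$, we define the set of \emph{holes along $\tau$} by
$$
H_\tau:=\Bigl(\bigcap_{\tau'\succ\tau}S_{\tau'}\Bigr)\setminus S_\tau .
$$
Thus $H_\sigma=\Z^d\setminus S_\sigma$ for a facet. If $u\in\Z^d\setminus
S_\tau$, then $u\in H_{\tau'}$ for some $\tau'\succeq\tau$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $w\in\Z^d$ satisfies $F_\sigma(w)\geq0$ for all $\sigma\succeq\tau$,
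then a positive multiple of $w$ lies in $S_\tau$.
\item There exists $M\in\N$ such that $F_\sigma(h)<M$ whenever $h\in H_\tau$
and $\sigma\succeq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequalities define the cone $\R_{\geq0}A+\R\tau$, which is generated
by $S_\tau$.

(2) The normalization of $R_A$ is finite over $R_A$. Hence there exists $c\in
S$ with $c+(\R_{\geq0}A\cap\Z^d)\subseteq S$.
If $F_\sigma(u)\geq F_\sigma(c)$, then $u-c+w\in\R_{\geq0}A$ for some
$w\in\N(A\cap\sigma)$, and so $u\in S_\sigma$. This settles the case of facets.

Let $\codim\tau\geq2$, and put $B:=\bigcap_{\tau'\succ\tau}S_{\tau'}$.
Since $B\subseteq\R_{\geq0}A+\R\tau$, the $K[S_\tau]$-module $K[B]$ is finitely
generated. For $a\in A\setminus\tau$ we have $S_\tau+\Z a=S_{\tau'}$, where
$\tau'$ is the smallest face containing $\tau$ and $a$. Hence $t^a$ acts
nilpotently on $K[B]/K[S_\tau]$. This quotient is therefore finitely generated
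over $K[L_\tau]$, and $H_\tau$ is a finite union of cosets of $L_\tau$.
\end{proof}

Put $D:=D(R_A)$. It consists of the differential operators on
$K[t_1^{\pm1},\dots,t_d^{\pm1}]$ that preserve $R_A$.
With $s_j=t_j\partial_j$ and $K[s]=K[s_1,\dots,s_d]$, we have
$f(s)t^a=t^af(s+a)$. For $a\in\Z^d$, let
$$
\Omega(a):=\{u\in S\,:\,u+a\notin S\},
$$
and let $Y_a$ be its Zariski closure in $K^d$. Then
\begin{equation}\label{eq:D}
D=\bigoplus_{a\in\Z^d}t^aD_a,\qquad D_a:=\I(Y_a)\subseteq K[s],
\end{equation}
where $\I(Y)$ is the ideal of polynomials vanishing on $Y$
(\cite{Musson}, \cite{Jones}, \cite[Theorem 3.3.1]{STr1}).
The next lemma is a form of \cite[Proposition 5.1]{STr2}.

\begin{lemma}\label{lem:Y}
The set $\Omega(a)$ is a finite union of sets $u+\N(A\cap\tau)$ with $u\in
S_\tau$ and $u+a\notin S_\tau$. Conversely, if $u\in S_\tau$ and $u+a\notin
S_\tau$, then $\Omega(a)$ contains $u'+\N(A\cap\tau)$ for some $u'\in
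u+L_\tau$. Hence
$$
Y_a=\bigcup_{u\in S_\tau,\ u+a\notin S_\tau}(u+K\tau),
$$
and each irreducible component of $Y_a$ is a member of this union.
\end{lemma}

\begin{proof}
The set $\Omega(a)$ is the set of degrees of the quotient of $R_A$ by a
monomial ideal. A $\Z^d$-graded prime filtration of this quotient expresses
$\Omega(a)$ as a finite union of sets $u+\N(A\cap\tau)$.
For each of them $u\in S$, and $u+a+\N(A\cap\tau)$ does not meet $S$, so that
$u+a\notin S_\tau$.
For the converse, take any $u'\in S\cap(u+L_\tau)$.
\end{proof}

\section{Localization of ideals}

In this section, we attach to an ideal of $D$ a family of ideals in commutative
local rings, and show that finitely many of them determine it.

An ideal $I$ of $D$ is stable under the operators $[s_j,-]$. Hence
$I=\bigoplus_at^aI_a$ for ideals $I_a\subseteq D_a$ of $K[s]$.
By a \emph{variety} we mean an irreducible closed subset $Z$ of $K^d$. Let
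$(\cO_Z,\fkm_Z)$ be the localization of $K[s]$ at $\I(Z)$.
For $b,c\in\Z^d$, put
$$
I^Z(b,c):=\{f(s+b)\,:\,f\in I_{c-b}\}\,\cO_Z.
$$
Translation by $b$ identifies this ideal with the localization of $I_{c-b}$ at
$Z+b$. The multiplication rule in $D$ gives
\begin{equation}\label{eq:comp}
J^Z(c,c')\,I^Z(b,c)\subseteq(JI)^Z(b,c')
\end{equation}
for any ideals $I$ and $J$.

We call $(u,\tau)$ a \emph{pair through $Z$} if $u\in\Z^d$ and $Z\subseteq
u+K\tau$. By Lemma \ref{lem:Y},
\begin{equation}\label{eq:local}
D^Z(b,c)=\bigcap\I(u+K\tau)\,\cO_Z,
\end{equation}
where $(u,\tau)$ runs over the pairs through $Z$ with $u+b\in S_\tau$ and
$u+c\notin S_\tau$.
Write $b\sim_Zc$ if $D^Z(b,c)=D^Z(c,b)=\cO_Z$, that is, if
$$
u+b\in S_\tau\iff u+c\in S_\tau\qquad\text{for all pairs $(u,\tau)$ through $Z$.}
$$
For a fixed $\tau$, the vectors $u$ occurring here form at most $\iota_\tau$
cosets of $L_\tau$. Hence $\sim_Z$ is an equivalence relation on $\Z^d$ with at
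most $\kappa$ classes. If $Z\subseteq Z'$, then $b\sim_Zc$ implies
$b\sim_{Z'}c$.

For a point $Z=\{\alpha\}$, the relation $b\sim_Zc$ is the relation
$\alpha+b\sim\alpha+c$ by which Saito \cite{Iso} classified
$A$-hypergeometric systems. Its extension to prime ideals of $K[s]$ appears in
\cite[Section 4]{ST}.

\begin{lemma}\label{lem:transport}
The ideal $I^Z(b,c)$ depends only on the $\sim_Z$-classes of $b$ and $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp}, $D^Z(c,c')I^Z(b,c)D^Z(b',b)\subseteq I^Z(b',c')$.
If $b\sim_Zb'$ and $c\sim_Zc'$, the outer factors are $\cO_Z$, and the argument
is symmetric.
\end{proof}

Extending the notation of \cite[Section 7]{Prim}, let $\cF(Z)$ be the set of
facets $\sigma$ such that $F_\sigma$ is constant on $Z$ with an integer value,
and put $V(Z):=\bigcap_{\sigma\in\cF(Z)}\ker F_\sigma$.
If $(u,\tau)$ is a pair through $Z$, then every $\sigma\succeq\tau$ belongs to
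$\cF(Z)$, and so $V(Z)\subseteq K\tau$. Therefore
\begin{equation}\label{eq:period}
b+w\sim_Zb\qquad\bigl(b\in\Z^d,\ w\in m(V(Z)\cap\Z^d)\bigr).
\end{equation}

A \emph{flat} is a nonempty intersection of hyperplanes $(F_\sigma=k)$ with
$k\in\Z$; the whole space $K^d$ is also a flat.
A variety $Z$ always lies in a translate of $V(Z)$, and it is a flat if and
only if $Z+V(Z)=Z$.
There are finitely many flats modulo translation by $\Z^d$
(cf.\ \cite[Lemma 7.5]{Prim}). Indeed, for $\Sigma\subseteq\cF$, the image of
$\Z^d$ under $(F_\sigma)_{\sigma\in\Sigma}$ has finite index in the
intersection of $\Z^\Sigma$ with the image of $K^d$.

\begin{lemma}\label{lem:ass}
Let $I\subseteq J$ be ideals of $D$. Suppose that $\fkm_Z$ is an associated
prime of $J^Z(b,c)/I^Z(b,c)$, or of $\cO_Z/I^Z(b,c)$.
If $w\in\Z^d$ satisfies $b+kw\sim_Zb$ and $c+kw\sim_Zc$ for all $k\in\N$, then
$Z+Kw=Z$. In particular, $Z$ is a flat.
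\end{lemma}

\begin{proof}
By Lemma \ref{lem:transport}, all the primes $\I(Z+b+kw)$ are associated to
the finitely generated module $J_{c-b}/I_{c-b}$, respectively $K[s]/I_{c-b}$.
Hence $Z+kw=Z$ for some $k>0$, and then $Z+Kw=Z$ since the characteristic is
zero. The last assertion follows from \eqref{eq:period}.
\end{proof}

\begin{corollary}\label{cor:determine}
There are finitely many triples $(Z_i,b_i,c_i)$, with $Z_i$ a flat, having the
following properties.
\begin{enumerate}
\item For each flat $Z$ and $b,c\in\Z^d$, there are an index $i$ and a
translation taking $Z$ to $Z_i$ that identifies $I^Z(b,c)$ with
$I^{Z_i}(b_i,c_i)$ for all ideals $I$.
\item An ideal $I$ is determined by the ideals $I^{Z_i}(b_i,c_i)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take representatives of the flats modulo $\Z^d$, and for each of them take all
pairs of representatives of its equivalence classes. Then (1) follows from
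Lemma \ref{lem:transport}.
If $I$ and $I'$ agree at all the triples, then $(I+I')_a/I_a$ has no associated
prime by Lemma \ref{lem:ass}. Hence $I'\subseteq I$, and likewise $I\subseteq
I'$.
\end{proof}

\section{Prime ideals}

In this section, we classify the prime ideals of $D$. For a variety $Z$, put
$$
G(Z):=\{a\in\Z^d\,:\,a\sim_Z0\},\qquad [Z]:=\{Z+a\,:\,a\in G(Z)\}.
$$
If $a\in G(Z)$, then $G(Z+a)=G(Z)-a$. Hence the sets $[Z]$ partition the set of
varieties. We call $[Z]$ the \emph{class} of $Z$.

\subsection{Balanced flats}

First we decide which classes are finite. Set
\begin{align*}
\cF^+(Z)&:=\{\sigma\,:\,u\in S_\sigma\text{ for some pair $(u,\sigma)$ through $Z$}\},\\
\cF^-(Z)&:=\{\sigma\,:\,h\in H_\tau\text{ and }\tau\preceq\sigma
\text{ for some pair $(h,\tau)$ through $Z$}\}.
\end{align*}
These two sets may overlap, and their union is $\cF(Z)$. Consider the cone
$$
\Gamma(Z):=\{v\in\R^d\,:\,F_\sigma(v)\geq0\ (\sigma\in\cF^+(Z)),\
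F_\sigma(v)\leq0\ (\sigma\in\cF^-(Z))\},
$$
and let $U(Z)\supseteq V(Z)$ be the $K$-span of $\Gamma(Z)\cap\Z^d$.
We say that $Z$ is \emph{balanced} if it is a flat and there is a relation
$$
\sum_{\sigma\in\cF^+(Z)}c_\sigma F_\sigma=\sum_{\sigma\in\cF^-(Z)}c'_\sigma F_\sigma
\qquad\text{with all $c_\sigma,c'_\sigma>0$.}
$$
By Stiemke's theorem of the alternative, such a relation exists if and only if
$U(Z)=V(Z)$. The flat $K^d$ is balanced, both sums being empty.

\begin{proposition}\label{prop:cone}
The set $G(Z)$ lies in finitely many translates of $U(Z)$, and it contains a
monoid spanning $U(Z)$.
The class $[Z]$ is finite if and only if $Z$ is balanced.
\end{proposition}

\begin{proof}
Let $b\in G(Z)$. If $(u,\sigma)$ is a pair through $Z$ with $u\in S_\sigma$,
then $u+b\in S_\sigma$, and so $F_\sigma(b)\geq-F_\sigma(u)$.
If $(h,\tau)$ is a pair through $Z$ with $h\in H_\tau$, then $h+b\in H_\tau$,
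because $(h,\tau')$ is a pair through $Z$ for every $\tau'\succeq\tau$. So
$F_\sigma(b)<M-F_\sigma(h)$ for all $\sigma\succeq\tau$.
Thus $G(Z)$ lies in a rational polyhedron with recession cone $\Gamma(Z)$. The
lattice points of such a polyhedron lie in finitely many translates of $U(Z)$.

Let $E$ be the monoid of all $w\in\Gamma(Z)\cap\Z^d$ such that, for every pair
$(u,\tau)$ through $Z$, we have $w\in S_\tau$ if $u\in S_\tau$, and $-w\in
S_\tau$ if $u\in H_\tau$. By Lemma \ref{lem:basic} (1), it contains a positive
multiple of each lattice point of $\Gamma(Z)$.
Let $w\in E$, and let $(u,\tau)$ be a pair through $Z$. If $u\in S_\tau$, then
$u+w\in S_\tau$. If $u\notin S_\tau$, take $\tau'\succeq\tau$ with $u\in
H_{\tau'}$. As $-w\in S_{\tau'}$, we get $u+w\notin S_{\tau'}$, and so
$u+w\notin S_\tau$. Hence $E\subseteq G(Z)$.

If $Z$ is balanced, then $Z+U(Z)=Z$, and $[Z]$ is finite by the first
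paragraph. Conversely, if $[Z]$ is finite, then a positive multiple of each
element of $E$ stabilizes $Z$. Hence $Z+U(Z)=Z$. Since $Z$ lies in a translate
of $V(Z)$, it is a flat and $U(Z)=V(Z)$.
\end{proof}

\subsection{Annihilators}

We recall the simple module $L(\alpha)$ for $\alpha\in K^d$
(\cite[Theorem 4.1.6]{STr1}, \cite[Section 4]{Prim}).
By \eqref{eq:comp}, the condition $D^\alpha(b,c)=\cO_\alpha$ defines a preorder
on $\Z^d$, and $G(\alpha)$ is one of its equivalence classes.
The corresponding subquotient $L(\alpha)$ of $\bigoplus_bKt^{\alpha+b}$ has the
basis $t^{\alpha+b}$ $(b\in G(\alpha))$. The element $t^af(s)\in D$ sends
$t^{\alpha+b}$ to $f(\alpha+b)t^{\alpha+a+b}$ if $a+b\in G(\alpha)$, and to $0$
otherwise. The basis vectors have distinct weights and each of them generates
the module, so $L(\alpha)$ is simple.

For $Z$ a point or a flat, define $P(Z)=\bigoplus_at^aP(Z)_a$ by
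$$
P(Z)_a:=\{f\in D_a\,:\,f\text{ vanishes on $Z+b$ whenever $b,\,a+b\in G(Z)$}\}.
$$
It depends only on $[Z]$. For a point, $P(\alpha)=\Ann L(\alpha)$, as in
\cite[Proposition 6.2]{Prim}.

\begin{lemma}\label{lem:P}
Let $Z$ be a point or a flat.
\begin{enumerate}
\item $P(Z)=\Ann L(\alpha)$ for some $\alpha\in Z$.
\item An ideal $I$ is contained in $P(Z)$ if and only if $I_0$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $Z$ is a flat. Take a rational point $z\in Z$, and
$v\in V(Z)\cap\Z^d$ such that $F_\sigma(v)\neq0$ for every $F_\sigma$ that is
not constant on $Z$. For a large prime number $\ell$, the point
$\alpha=z+v/\ell$ satisfies $\cF(\alpha)=\cF(Z)$.
Then the pairs through $\alpha$ are the pairs through $Z$, and
$G(\alpha)=G(Z)$. By \eqref{eq:period}, the set $\{b:b,\,a+b\in G(Z)\}$ is
stable under a Zariski dense subgroup of $V(Z)$. Hence $P(\alpha)=P(Z)$.

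(2) The necessity is clear. Suppose that $I^Z(0,0)\subseteq\fkm_Z$. For
$b,\,a+b\in G(Z)$, Lemma \ref{lem:transport} gives
$I^Z(b,a+b)\subseteq\fkm_Z$, which means that $I_a$ vanishes on $Z+b$.
\end{proof}

The following lemma allows us to avoid Noetherian hypotheses on $D$.

\begin{lemma}\label{lem:nil}
Let $I,J$ be ideals of $D$, and $e\geq1$. If $(J_0)^e\subseteq I_0$, then
$J^{e\kappa}\subseteq I$.
\end{lemma}

\begin{proof}
Put $n=e\kappa$. It suffices to show that
$$
\prod_{i=1}^nJ^\alpha(b_{i-1},b_i)\subseteq I^\alpha(b_0,b_n)
$$
for every point $\alpha$ and all $b_0,\dots,b_n\in\Z^d$.
There are indices $i_0<\dots<i_e$ such that $b_{i_0},\dots,b_{i_e}$ lie in one
$\sim_\alpha$-class. Put $b=b_{i_0}$.
By \eqref{eq:comp} and Lemma \ref{lem:transport}, the product of the factors
with $i_{j-1}<i\leq i_j$ lies in $J^\alpha(b,b)$. Hence the product of those
with $i_0<i\leq i_e$ lies in
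$J^\alpha(b,b)^e\subseteq I^\alpha(b,b)=I^\alpha(b_{i_0},b_{i_e})$.
Now multiply by the remaining factors, and apply \eqref{eq:comp}.
\end{proof}

\begin{theorem}\label{thm:prime}
\begin{enumerate}
\item The map $[Z]\mapsto P(Z)$ is a bijection from the set of classes of
balanced flats onto the set $\Spec D$ of prime ideals. In particular, $\Spec D$
is finite, and every prime ideal is of the form $\Ann L(\alpha)$.
\item For balanced flats $Z$ and $Z'$, we have $P(Z)\subseteq P(Z')$ if and
only if $Z'$ is contained in a member of $[Z]$.
\item For every $\alpha\in K^d$, the affine space $\alpha+U(\alpha)$ is a
balanced flat, and $\Ann L(\alpha)=P(\alpha+U(\alpha))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be balanced. By Lemma \ref{lem:P} (1), $P(Z)$ is primitive, and hence
prime. The irreducible components of the zero set of $P(Z)_0$ are the members
of the finite set $[Z]$. This proves the injectivity in (1), and, with Lemma
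\ref{lem:P} (2), it proves (2).

Let $P$ be a prime ideal, and let $Z_1,\dots,Z_r$ be the irreducible components
of the zero set of $P_0$. By Lemma \ref{lem:transport}, every member of $[Z_i]$
is again a component. So $Z_i$ is balanced by Proposition \ref{prop:cone}, and
$P\subseteq P(Z_i)$ by Lemma \ref{lem:P} (2).
The ideal $J=\bigcap_iP(Z_i)$ satisfies $J_0\subseteq\sqrt{P_0}$. By Lemma
\ref{lem:nil}, a power of $J$ lies in $P$. Since $P$ is prime, $P=P(Z_i)$ for
some $i$. The set $\Spec D$ is finite, because the flats are finite in number
modulo $\Z^d$, and the translates of each flat form at most $\kappa$ classes.

The zero set of $(\Ann L(\alpha))_0$ is the closure of $\alpha+G(\alpha)$. By
Proposition \ref{prop:cone}, $\alpha+U(\alpha)$ is one of its irreducible
components. Hence (3) follows from (1).
\end{proof}

\begin{remark}
By (3), $\Ann L(\alpha)=0$ if and only if the cone $\Gamma(\alpha)$ has
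dimension $d$. Thus (3) extends the vanishing criterion
\cite[Theorem 8.21]{Prim} to a formula for all the annihilators.
By (1), $D$ is simple if and only if $K^d$ is the only balanced flat.
\end{remark}

\begin{proposition}
Let $Z$ be a balanced flat of dimension $e$, and let $r$ be the cardinality of
$[Z]$. Then $D/P(Z)$ is a right order in the ring of $r\times r$ matrices over
the quotient division ring of the $e$-th Weyl algebra. In particular, its
Goldie rank is $r$.
\end{proposition}

\begin{proof}
Let $[Z]=\{Z_1,\dots,Z_r\}$, and put
$Q:=\bigoplus_i\bigoplus_{a\in G(Z_i)}t^aK(Z_i)$.
For $f\in K(Z_j)$ and $g\in K(Z_i)$, define the product of $t^af$ and $t^bg$ to
be $t^{a+b}f(s+b)g$ if $Z_i+b=Z_j$, and $0$ otherwise.
Restriction of polynomials gives a map $D\to Q$ with kernel $P(Z)$. It is a
ring homomorphism: if $a+b\in G(Z_i)$ and $b\notin G(Z_i)$, then
$D^{Z_i}(b,a+b)D^{Z_i}(0,b)\subseteq\fkm_{Z_i}$ by \eqref{eq:comp}.

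The ideal $D_a$ does not vanish on $Z_i$ when $a\in G(Z_i)$. Hence any finitely
many elements of $Q$ can be written as $xf^{-1}$, with $x\in D/P(Z)$ and a
common $f\in K[s]$ that vanishes identically on no $Z_i$.
Finally, $Q$ is the $r\times r$ matrix ring over the skew group ring
$K(Z)\rtimes H$, where $H=G(Z)\cap V(Z)$ is the stabilizer of $Z$ in $G(Z)$.
By \eqref{eq:period}, $H$ is a lattice of rank $e$. In coordinates on $Z$ dual
to a basis of $H$, the ring $K(Z)\rtimes H$ is a localization of the $e$-th
Weyl algebra.
\end{proof}

\section{Finiteness}

In this section, we pass from prime ideals to arbitrary ideals. The method is
to compare $I^Z(b,c)$ with $I^Z(b+w,c+w)$ for a long vector $w$.

Fix a flat $Z$ and $b,c\in\Z^d$. We call $w\in\Z^d$ \emph{stable} if it
satisfies the following two conditions.
\begin{enumerate}
\item[(a)] For each face $\tau$, we have $w\in S_\tau$ if $F_\sigma(w)\geq0$
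for all $\sigma\succeq\tau$. In particular, $w\in L_\tau$ if $w\in K\tau$.
\item[(b)] $b+kw\sim_Zb+w$ and $c+kw\sim_Zc+w$ for all $k\geq1$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Every vector in $\Z^d$ has a stable positive multiple. For a stable $w$, put
$$
\fkq_w:=D^Z(b,b+w)\,D^Z(b+w,b)\,D^Z(c,c+w)\,D^Z(c+w,c).
$$
Then the minimal primes of $\fkq_w$ are ideals of affine spaces $Z+K\tau$ with
$V(Z)\subseteq K\tau$ and $w\notin K\tau$. For every ideal $J$ of $D$,
\begin{equation}\label{eq:q}
\fkq_wJ^Z(b,c)\subseteq D^Z(c+w,c)\,J^Z(b+w,c+w)\,D^Z(b,b+w).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic} (1), we can arrange (a). Let $x\in\Z^d$. If $w\in
S_\tau$, then $x+kw\in S_\tau$ implies $x+(k+1)w\in S_\tau$. If $w\notin
S_\tau$, then $F_\sigma(w)<0$ for some $\sigma\succeq\tau$, and $x+kw\notin
S_\tau$ for large $k$. In both cases, whether $x+kw$ lies in $S_\tau$ is
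independent of $k$ for large $k$. The pairs $(u,\tau)$ through $Z$ are finite
in number modulo $L_\tau$, so a further multiple of $w$ satisfies (b).

A pair $(u,\tau)$ contributing in \eqref{eq:local} to one of the four factors
has $w\notin L_\tau$, and hence $w\notin K\tau$. The inclusion \eqref{eq:q}
follows from \eqref{eq:comp}.
\end{proof}

\begin{theorem}\label{thm:length}
The ring $D$ has finite length as a bimodule over itself.
\end{theorem}

\begin{proof}
The ascending chain condition follows from Corollary \ref{cor:determine}, since
the rings $\cO_Z$ are Noetherian.

Let $I_{(1)}\supseteq I_{(2)}\supseteq\cdots$ be a descending chain of ideals.
We prove by descending induction on $e$ that there exists $n_e$ such that
$I_{(n)}^Z(b,c)$ is independent of $n\geq n_e$, for all flats $Z$ of dimension
at least $e$ and all $b,c$. This is vacuous for $e=d+1$, and the case $e=0$
proves the theorem by Corollary \ref{cor:determine} (2).

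Assume the assertion for $e+1$. By Corollary \ref{cor:determine} (1), it is
enough to treat a single triple $(Z,b,c)$ with $\dim Z=e$.
Put $J=I_{(n_{e+1})}$, and let $I=I_{(n)}$ with $n\geq n_{e+1}$.
By Lemma \ref{lem:ass} and the induction hypothesis, every $J_a/I_a$ has
support of dimension at most $e$. Hence every module $J^Z(b',c')/I^Z(b',c')$ is
either zero or has $\fkm_Z$ as an associated prime.

Let $w\notin V(Z)$ be stable. As $Z+Kw\neq Z$, Lemma \ref{lem:ass} and (b) give
$J^Z(b+w,c+w)=I^Z(b+w,c+w)$. By \eqref{eq:q} and \eqref{eq:comp}, we obtain
$$
\fkq\,J^Z(b,c)\subseteq I^Z(b,c)\subseteq J^Z(b,c),\qquad
\fkq:=\sum_{w\notin V(Z)\text{ stable}}\fkq_w.
$$
The ideal $\fkq$ does not depend on $n$. It therefore suffices to show that
$\cO_Z/\fkq$ is Artinian.

By Lemma \ref{lem:stable}, a minimal prime of $\fkq$ is the ideal of $Z+W$,
where $W\supseteq V(Z)$ is an intersection of subspaces $K\tau$.
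Suppose that $W\neq V(Z)$. As $W$ is defined over $\Q$, it contains a stable
vector $w\notin V(Z)$. Since $\fkq_w$ vanishes on $Z+W$, we have $W\subseteq
K\tau$ for some $\tau$ with $w\notin K\tau$, a contradiction.
Hence $\fkq$ has no minimal prime other than $\fkm_Z$.
\end{proof}

\begin{theorem}\label{thm:simplicial}
Suppose that the forms $F_\sigma$ $(\sigma\in\cF)$ are linearly independent,
as is the case when $\R_{\geq0}A$ is simplicial.
Then $D$ has only finitely many ideals.
\end{theorem}

\begin{proof}
For a flat $Z$, the functions $x_\sigma:=F_\sigma-F_\sigma(Z)$
$(\sigma\in\cF(Z))$ are part of a system of affine coordinates, and they
generate $\fkm_Z$.
We show, by descending induction on $\dim Z$, that $\fki:=I^Z(b,c)$ is
generated by squarefree monomials in the $x_\sigma$ for all $I$, $b$, $c$. The
theorem then follows from Corollary \ref{cor:determine}.
If $Z=K^d$, then $\cO_Z$ is a field, and there is nothing to prove.

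For $\sigma\in\cF(Z)$, take a stable $w$ with $F_\sigma(w)>0$ and
$F_{\sigma'}(w)=0$ for all $\sigma'\neq\sigma$.
By (a), $w$ lies in every $S_\tau$, and it lies in $L_\tau$ unless
$\tau\preceq\sigma$. By \eqref{eq:local}, we have $D^Z(b,b+w)=\cO_Z$ and
$x_\sigma\in D^Z(b+w,b)$, and the same holds for $c$.
Hence $\fki_\sigma:=I^Z(b+w,c+w)$ satisfies
$$
x_\sigma\fki_\sigma\subseteq\fki,\qquad x_\sigma\fki\subseteq\fki_\sigma.
$$

Let $Z'\supseteq Z$ be the variety of an associated prime of
$\cO_Z/\fki_\sigma$. Condition (b) also holds for $\sim_{Z'}$. By Lemma
\ref{lem:ass}, $Z'$ is a flat with $Z'+Kw=Z'$. Hence $x_\sigma$ does not vanish
on $Z'$, and $Z'\neq Z$. By the induction hypothesis, $\fki_\sigma$ becomes
radical after localization at each such $Z'$.
So $\fki_\sigma$ is an intersection of prime ideals generated by some of the
$x_{\sigma'}$ with $\sigma'\neq\sigma$. In particular, $x_\sigma$ is a
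nonzerodivisor modulo $\fki_\sigma$, and $\fki\subseteq\fki_\sigma$.

The ideal $\fkj:=\bigcap_\sigma\fki_\sigma$ contains $\fki$, and is generated
by squarefree monomials. If $\fkj=\cO_Z$, then $\fki$ contains every
$x_\sigma$, and so equals $\fkm_Z$ or $\cO_Z$.
Otherwise each monomial generator $\mu$ of $\fkj$ is divisible by some
$x_\sigma$. Then $\mu/x_\sigma\in\fki_\sigma$, and $\mu\in\fki$. Hence
$\fki=\fkj$.
\end{proof}

\section{Noetherian property}

In this section, we prove the conjecture of Saito and Takahashi.
For $h\in H_\tau$, put
$$
\cF(h,\tau):=\{\sigma\succeq\tau\,:\,(h+K\sigma)\cap H_\sigma\neq\emptyset\}.
$$
We consider the following condition, in which an empty intersection is the
whole cone.
\begin{enumerate}
\item[(N)] $\bigcap_{\sigma\in\cF(h,\tau)}\sigma=\tau$ for every face $\tau$
with $\codim\tau\geq2$ and every $h\in H_\tau$.
\end{enumerate}

\begin{remark}
In \cite{ST} the cone is strongly convex, and $S$ is written irredundantly as
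$S_c\setminus\bigcup_i(b_i+L_{\tau_i})$, where $S_c$ is the scored closure of
$S$. It is conjectured there that $D$ is left Noetherian if and only if each
$\tau_i$ of codimension at least two is the intersection of the facets
$\tau_j\succ\tau_i$ with $b_i-b_j\in K\tau_j$.
This is condition (N). Indeed, by \cite[Section 4]{ST},
$$
S_\tau=\{u\in\Z^d:F_\sigma(u)\in F_\sigma(S)\text{ for all }\sigma\succeq\tau\}
\setminus\bigcup_{\tau_i\succeq\tau}(b_i+L_{\tau_i}).
$$
Hence $H_\tau=\bigcup_{\tau_i=\tau}(b_i+L_\tau)$ if $\codim\tau\geq2$, and
$\cF(b_i,\tau_i)$ is the set of facets just described.
\end{remark}

Let $\cY$ be the set of all varieties of codimension at least two that occur as
an irreducible component of some $Y_a$. We first show that $D$ is left
Noetherian when $\cY$ is finite.

Let $p_a$ be the product of the equations of the hyperplanes in $Y_a$, and
$\fke_a$ the ideal of the union of the other components. Then $D_a=p_a\fke_a$.
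Put $p(b,c):=p_{c-b}(s+b)$. The inclusion
$\Omega(a+b)\subseteq\Omega(b)\cup(\Omega(a)-b)$ shows that
\begin{equation}\label{eq:div}
p(b,c')\ \text{ divides }\ p(c,c')\,p(b,c).
\end{equation}
Hence $\widetilde D:=\bigoplus_at^ap_aK[s]$ is a ring containing $D$. It is
free as a right $K[s]$-module.

\begin{lemma}\label{lem:uniform}
Suppose that $\cY$ is finite. For each variety $Z$ and $b\in\Z^d$, there exists
$f_b\in K[s]\setminus\I(Z)$ such that
$$
t^cp_cf_b\in D\,t^bp_b\qquad\text{for all $c\sim_Zb$.}
$$
\end{lemma}

\begin{proof}
The component of degree $c$ of $D\,t^bp_b$ is
$$
t^cp_c\,r\,\fke_{c-b}(s+b),\qquad r:=p(b,c)\,p(0,b)/p(0,c).
$$
Choose $g\notin\I(Z)$ vanishing on $Y-b$ for all those $Y\in\cY$ that do not
contain $Z+b$. If $c\sim_Zb$, then $Z+b\not\subseteq Y_{c-b}$, and so
$g\in\fke_{c-b}(s+b)$.

By \eqref{eq:div}, $p(b,c)$ divides $p(0,c)p(b,0)$, and $p(0,b)$ divides
$p(c,b)p(0,c)$. Hence $r$ divides both $p(b,0)p(0,b)$ and $p(b,c)p(c,b)$.
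The latter polynomial is not in $\I(Z)$ when $c\sim_Zb$. So $r$ divides the
product $q$ of those linear factors of $p(b,0)p(0,b)$, taken with multiplicity,
that are not in $\I(Z)$. Neither $g$ nor $q$ depends on $c$, and we take
$f_b=gq$.
\end{proof}

\begin{proposition}\label{prop:noether}
If $\cY$ is finite, then every graded left $D$-submodule of $\widetilde D$ is
finitely generated.
\end{proposition}

\begin{proof}
For an ideal $\fka$ of $K[s]$, let $N(\fka):=\widetilde D/\widetilde D\fka$.
We claim that every $N(\fka)$ is Noetherian as a graded left $D$-module; the
proposition is the case $\fka=0$.
Suppose the contrary, and take a maximal $\fka$ for which the claim fails.
Right multiplication by $f\in K[s]$ gives an exact sequence
$$
0\to N(\fka:f)\to N(\fka)\to N(\fka+(f))\to0.
$$
Hence $\fka$ is prime, say $\fka=\I(Z)$.

Let $\varepsilon_b$ be the image of $t^bp_b$ in $N(\fka)$, and let $N$ be a
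graded submodule of $N(\fka)$. Note that graded submodules are stable under
right multiplication by $K[s]$.
From each $\sim_Z$-class that contains a degree of $N$, choose one such degree
$b$, and choose $g_b\notin\fka$ with $\varepsilon_bg_b\in N$.
Let $N'$ be the submodule generated by these finitely many elements, and put
$f=\prod_bf_bg_b\notin\fka$.
By Lemma \ref{lem:uniform}, $\varepsilon_cf\in N'$ for every degree $c$ of $N$.
Hence $N\cap N(\fka)f\subseteq N'$.
On the other hand, $N/(N\cap N(\fka)f)$ embeds in $N(\fka+(f))$, and so it is
finitely generated by the maximality of $\fka$.
Therefore $N$ is finitely generated. This contradicts the choice of $\fka$.
\end{proof}

The implication $(1)\Rightarrow(3)$ below is due to Saito and Takahashi
\cite{ST}. We include a short proof, which does not need strong convexity.

\begin{theorem}\label{thm:noether}
The following are equivalent:
\begin{enumerate}
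\item $D$ is left Noetherian.
\item The set $\cY$ is finite.
\item Condition {\rm (N)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. By Proposition \ref{prop:noether}, every graded left ideal
of $D$ is finitely generated. A $\Z^d$-graded ring with this property is left
Noetherian \cite{CQ}.

$(3)\Rightarrow(2)$. Let $u+K\tau$ be a component of $Y_a$ of codimension at
least two, where $u\in S_\tau$ and $h:=u+a\notin S_\tau$.
For $\tau'\succ\tau$, the space $u+K\tau'$ is not contained in $Y_a$. Hence
$h\in H_\tau$ by Lemma \ref{lem:Y}.
Let $\sigma\in\cF(h,\tau)$, and take $h'\in(h+K\sigma)\cap H_\sigma$.
Then $h'-a\in H_\sigma$, since otherwise $Y_a$ would contain
$h'-a+K\sigma=u+K\sigma$. Thus $F_\sigma(u)=F_\sigma(h'-a)<M$.
So $u$ lies in the polyhedron
$$
F_\sigma\geq0\quad(\sigma\succeq\tau),\qquad F_\sigma\leq M\quad(\sigma\in\cF(h,\tau)).
$$
Let $v$ be in its recession cone. After adding a suitable element of $\tau$ to
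$v$, we obtain an element of $\bigcap_{\sigma\in\cF(h,\tau)}\sigma=\tau$. Hence
the recession cone is $\R\tau$, and the polyhedron is bounded modulo $\R\tau$.
Only finitely many such polyhedra occur, so there are only finitely many
possibilities for $u+K\tau$.

$(1)\Rightarrow(3)$. Suppose that (N) fails for $h\in H_\tau$. Then there is a
face $\tau'\succ\tau$ of dimension $\dim\tau+1$ that is contained in every
member of $\cF(h,\tau)$. Take $v\in(A\cap\tau')\setminus\tau$, and put
$$
a_k:=h-kv,\qquad Z_k:=kv+K\tau\quad(k\in\N),\qquad\fkp:=\I(K\tau').
$$
The $Z_k$ are distinct hyperplanes of $K\tau'$, and $Z_k\subseteq Y_{a_k}$ by
Lemma \ref{lem:Y}.

Let $u+K\rho$ be a component of $Y_{a_k}$, where $\rho$ is a face, $u\in
S_\rho$, and $u+a_k\notin S_\rho$.
It does not contain $K\tau'$. Otherwise $\rho\succeq\tau'$ and $u,v\in L_\rho$,
which gives $u+a_k\in h+L_\rho\subseteq S_\rho$.
Moreover, if $\rho$ is a facet, then $u+K\rho$ does not contain $Z_k$.
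Otherwise $u+a_k\in(h+K\rho)\cap H_\rho$, so $\rho\in\cF(h,\tau)$ and
$u+K\rho\supseteq K\tau'$.

It follows that $\fkd:=D_{a_k}\cO_{Z_k}$ is a proper ideal of height at least
two, not contained in $\fkp\cO_{Z_k}$. Over the discrete valuation ring
$\cO_{Z_k}/\fkp\cO_{Z_k}$, the module $\fkd/\fkp\fkd$ has rank one and needs at
least two generators. Hence it has nonzero torsion.
Now consider the left $D$-module
$$
T:=\{x\in D/D\fkp\,:\,xf=0\text{ for some }f\in K[s]\setminus\fkp\}.
$$
If $T$ were finitely generated, a single $f\notin\fkp$ would satisfy $Tf=0$.
By what we have just seen, $f$ would vanish on every $Z_k$, and hence on
$K\tau'$. This is a contradiction, so $D$ is not left Noetherian.
\end{proof}

\section{Positive characteristic}

In this section only, $K$ is a field of characteristic $p>0$. We show that the
arguments of Sections 3 and 4 carry over when $K^d$ is replaced by the compact
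group $X=\Z_p^d$, and that they give a stronger conclusion.

The differential operators on $K[\Z^d]$ form the ring $\bigoplus_at^aC$, where
$C$ is spanned by the products $\prod_j\binom{s_j}{k_j}$. By Lucas' theorem,
$C$ is the ring of locally constant functions $X\to K$.
Applying operators to monomials, we see that \eqref{eq:D} holds with $Y_a$ the
closure of $\Omega(a)$ in $X$, and with $D_a$ the ideal of functions in $C$
vanishing on $Y_a$.
By the first two assertions of Lemma \ref{lem:Y}, $Y_a$ is the union of the
sets $u+\overline{L_\tau}$ with $u\in S_\tau$ and $u+a\notin S_\tau$, where the
bar denotes closure in $X$.

Every ideal is graded. Indeed, let $x=\sum_at^af_a$, and take a power $q$ of
$p$ such that the degrees occurring in $x$ are distinct modulo $q$. If $\chi_c$
is the characteristic function of $c+qX$, then
$t^af_a=\sum_{c\bmod q}\chi_{c+a}\,x\,\chi_c$.

For $\alpha\in X$, put $I^\alpha(b,c):=\{f(\alpha+b):f\in I_{c-b}\}$, which is
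$0$ or $K$. An ideal of $C$ consists of all the functions vanishing on its zero
set, so these data determine $I$.
Call $(u,\tau)$ a pair through $\alpha$ if $\alpha\in u+\overline{L_\tau}$, and
define $\sim_\alpha$ as before. There are again at most $\kappa$ classes, since
$\overline{L_\tau}\cap\Z^d\subseteq\Q\tau$.
The module $L(\alpha)$, with basis indexed by $G(\alpha)$, is defined by the
same formula. Lemmas \ref{lem:transport}, \ref{lem:P} (for points), and
\ref{lem:nil} hold with the same proofs.

\begin{theorem}\label{thm:charp}
In positive characteristic, $D(R_A)$ has only finitely many ideals for every
$A$. Each prime ideal is equal to $\Ann L(\alpha)$ for some $\alpha\in\Z_p^d$.
\end{theorem}

\begin{proof}
Fix $\Sigma\subseteq\cF$. Let $X_\Sigma$ be the set of $\alpha\in X$ with
$\{\sigma:F_\sigma(\alpha)\in\Z\}=\Sigma$, and let $W$ be the common kernel in
$\Z^d$ of the $F_\sigma$ $(\sigma\in\Sigma)$.
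As in \eqref{eq:period}, $b+w\sim_\alpha b$ for $\alpha\in X_\Sigma$ and $w\in
mW$. Hence, if $\alpha\in X_\Sigma$ is a zero of $I_a$, then so is every point
of $\alpha+mW$, and so is every point of its closure $\alpha+m\overline W$.
By symmetry,
$$
I^\alpha(0,a)=I^{\alpha'}(0,a)\qquad
(\alpha,\alpha'\in X_\Sigma,\ \alpha-\alpha'\in m\overline W).
$$
The map $(F_\sigma)_{\sigma\in\Sigma}$ on $X$ has kernel $\overline W$, and it
sends $X_\Sigma$ into finitely many cosets of the image of $\Z^d$. So
$X_\Sigma$ meets only finitely many cosets of $\Z^d+m\overline W$. Choose a
point $\alpha_i\in X_\Sigma$ in each of them.
For $\alpha\in X_\Sigma$, there are $i$ and $b$ with
$\alpha\in\alpha_i+b+m\overline W$, and then
$I^\alpha(0,a)=I^{\alpha_i}(b,a+b)$.
By Lemma \ref{lem:transport}, $I$ is thus determined by finitely many data,
each of which takes two values.

Let $P$ be a prime ideal, and let $J$ be the intersection of the ideals $\Ann
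L(\alpha)$, where $\alpha$ runs over the zeros of $P_0$. Each of them contains
$P$ by Lemma \ref{lem:P}, and $J_0\subseteq P_0$. Hence $J^\kappa\subseteq P$
by Lemma \ref{lem:nil}. Since only finitely many distinct ideals occur in the
intersection, $P$ is one of them.
\end{proof}

\section{Examples}

We return to characteristic zero.

\begin{example}\label{ex:infinite}
Let $\Delta\subseteq\R^d$ be a strongly convex rational polyhedral cone of
dimension $d$ that is not simplicial. Put
$$
S:=(\Delta\cap2\Z^d)\cup({\rm int}(\Delta)\cap\Z^d).
$$
This is a monoid generating $\Z^d$. It is finitely generated, because $K[S]$ is
finite over $K[\Delta\cap2\Z^d]$. For each facet $\sigma$,
$$
L_\sigma=K\sigma\cap2\Z^d,\qquad
S_\sigma=L_\sigma\cup\{u\in\Z^d:F_\sigma(u)>0\}.
$$
Let $f\in D_a$ and $g\in D_{-a}$, so that $t^{-a}g\cdot t^af=g(s+a)f(s)$.
If $F_\sigma(a)<0$, then $K\sigma\subseteq Y_a$, and $F_\sigma$ divides $f$.
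If $F_\sigma(a)>0$, take $u\in(K\sigma\cap\Z^d)\setminus L_\sigma$. Since
$u+a\in S_\sigma$ and $u\notin S_\sigma$, we have $a+K\sigma\subseteq Y_{-a}$,
and $F_\sigma$ divides $g(s+a)$.
Hence taking the component of degree zero defines a surjective ring
homomorphism
$$
D\longrightarrow K[s]/\fka,\qquad
\fka:=\Bigl(\prod_{\sigma:\,F_\sigma(a)\neq0}F_\sigma\ :\ 0\neq a\in\Z^d\Bigr).
$$

Let $\fkm=(s_1,\dots,s_d)$, and let $\cF'$ be the set of facets $\sigma$ such
that $F_\sigma$ is not in the span of the other forms. Each generator of $\fka$
either has degree at least two, or is an $F_\sigma$ with $\sigma\in\cF'$.
Since $\Delta$ is not simplicial and no two of the forms are proportional, the
forms $F_\sigma$ $(\sigma\notin\cF')$ have rank at least two. This rank equals
$d-|\cF'|$. Hence $D$ maps onto $K[x,y]/(x,y)^2$, and it has infinitely many
ideals. The first case is a cone over a quadrilateral, with $d=3$.

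Next let $d\geq3$ and $n>d$, and let $\Delta$ be defined by the inequalities
$\sum_{j=1}^dk^{j-1}s_j\geq0$ $(k=1,\dots,n)$. It has $n$ facets, and any $d$
of their forms are linearly independent. Hence $\fka\subseteq\fkm^{n-d+1}$.
Consequently, every finite-dimensional commutative local $K$-algebra is a
quotient of some $D(R_A)$.
\end{example}

\begin{example}
For any $A$, the prime ideals contained in a given prime ideal $P(Z)$ form a
lattice. Indeed, by Theorem \ref{thm:prime} they correspond to the balanced
flats containing $Z$, among which is $K^d$. If $Z_1$ and $Z_2$ are two such
flats, then $G(Z_1\cap Z_2)\subseteq G(Z_1)\cap G(Z_2)$, so $Z_1\cap Z_2$ is
balanced by Proposition \ref{prop:cone}.

We show that, conversely, every finite lattice is isomorphic to $\Spec D(R_A)$
for some $A$. By means of $x\mapsto\{y:x\not\leq y\}$, identify the lattice
with a family $\cU$ of subsets of $\{1,\dots,d-1\}$ that contains $\emptyset$
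and is closed under unions. Choose distinct prime numbers $\ell_B$ for the
nonempty $B\in\cU$, and put
$$
S:=\{u\in\N^d\,:\,\ell_B\mid u_d\text{ whenever $\emptyset\neq B\in\cU$ and $u|_B=0$}\}.
$$
This is a finitely generated monoid whose cone is the positive orthant.
For the face $\tau_T=(u|_T=0)$, the monoid $S_{\tau_T}$ is defined by the
inequalities $u_i\geq0$ $(i\in T)$ and by the divisibility conditions with
$B\subseteq T$. Hence there is a hole along $\tau_T$ with $u|_T\geq0$ if and
only if $\emptyset\neq T\in\cU$, and such a hole has $u|_T=0$.

A flat $(s_i=k_i,\ i\in T)$ is balanced if and only if both $\cF^+$ and $\cF^-$
consist of all the facets indexed by $T$. This means that all $k_i$ are zero
and that $T$ is a union of members of $\cU$. So the balanced flats are the
spaces $K\tau_T$ $(T\in\cU)$, and $\Spec D\simeq\cU$ by Theorem
\ref{thm:prime}. In particular, $D$ need not be catenary.
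By Theorem \ref{thm:noether}, this ring $D$ is left Noetherian if and only if
$\{i\}\in\cU$ whenever $i\in B\in\cU$.
\end{example}

\end{document}
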